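\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hg}{\mathcal{H}}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\oi}[2]{{]#1,#2[}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Steady and self-similar full Euler flow with a general equation of state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study entropy solutions of the full two-dimensional Euler equations that depend only on the polar angle. We determine exactly the equations of state for which all bounded solutions without stagnation are $BV$. Apart from a degenerate case, which we also settle, the condition is that the isentropes be convex. For a class of gases containing all polytropic ones, no a priori bound is needed, and vacuum and stagnation may be allowed. The total variation of the pressure is then exactly twice its oscillation. For nonconvex isentropes, the viscous shock condition restores $BV$ regularity if the equation of state is analytic, but not always if it is smooth.
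\end{abstract}

\section{Introduction}

Near a point where shocks, contacts and fans meet, a plane flow is modeled by a solution $U(\theta)$ that is steady and constant along rays. Classifications of such points, for ideal gases \cite{GKM} and for real fluids \cite{VKG}, start from a finite list of waves. A weak solution has no such structure a priori, so one would like to know when the equations force it to have bounded variation.

Elling and Roberts \cite{ER1,ER2} proved $BV$ regularity for small perturbations of a constant supersonic state, with genuinely nonlinear or linearly degenerate fields. For large solutions the closest result is that of Roberts \cite[Theorem 6]{Rob}. He assumes that the gas is polytropic, that $U\in L^\infty$, that density and internal energy are bounded away from zero, and that the velocity does not vanish. He concludes that $U$ is a Lipschitz function plus a saltus function, with constants depending on the assumed bounds.

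There is related work on the one-dimensional Riemann problem. Dafermos \cite{Daf} showed that self-similar $BV$ solutions of genuinely nonlinear systems have no Cantor part. Plohr, Schecter and Marchesin \cite{PSM} obtained $BV$ regularity of bounded solutions without genuine nonlinearity, provided that there are finitely many discontinuities. Riemann solutions of infinite variation, made of accumulating shocks, appear in \cite{Exo}.

We extend the theorem of Roberts in three ways. First, we find its exact range of validity among smooth equations of state (Theorems \ref{th:suff} and \ref{th:iff}). All bounded flows without stagnation are $BV$ if and only if $p_{\tau\tau}\ge0$ and an explicit inequality holds on the straight pieces of the isentropes, if there are any. They are all Lipschitz plus saltus if and only if $p_{\tau\tau}>0$. Nothing is assumed about the sign of $p_S$ or the shape of the Hugoniot locus.

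Second, suppose the isentropes are strictly convex and Bethe's condition $\Gamma\ge-2$ holds, as for every polytropic gas. Then we remove all of the assumptions on the solution (Theorem \ref{th:free}). If the fluxes are integrable, so that the equations make sense, the moving gas is bounded and $BV$ and fills at most three sectors. The estimates have absolute constants. In particular $\Var p=2(\sup p-\inf p)$, which is the least that the variation of a periodic function can be.

Third, for nonconvex isentropes we impose the viscous admissibility condition on the shocks. Bounded flows are then special functions of bounded variation whenever $p_{\tau\tau}$ vanishes only to finite order along isentropes (Theorem \ref{th:visc}). This proviso cannot be dropped (Theorem \ref{th:flat}).

The proofs do not use averaged matrices. To each ray we attach a parabola tangent to an isentrope in the $(\tau,e)$ plane, and the equations say that this parabola increases with the square of the mass flux.

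Sections 2--4 fix the assumptions and derive this formulation. Section 5 treats gas moving away from and toward the origin. Sections 6 and 7 prove the two halves of the characterization. Section 8 removes the a priori bounds, and Section 9 deals with viscous shocks.

\section{Preliminaries}

A thermodynamic state is a pair $V=(\tau,S)$ of specific volume $\tau=1/\rho$ and specific entropy. It ranges over $\Omega=\oi b\infty\times J$, where $b\ge0$ and $J$ is an open interval. The internal energy $e$ is a smooth function on $\Omega$, and
\[
p=-e_\tau,\qquad T=e_S,\qquad h=e+p\tau,\qquad \lambda=-p_\tau=\rho^2c^2,\qquad \Gamma=\tau p_S/T.
\]
Throughout the paper we assume that
\begin{equation}\label{eos}
e>0,\quad T>0,\quad \lambda>0,\quad p(\cdot,S)\text{ maps $\oi b\infty$ onto $\oi0\infty$ for each $S$.}
\end{equation}
An isentrope is called convex, or straight on an interval, if $p(\cdot,S)$ is convex, or affine on that interval. The Hugoniot function has the classical decomposition (see \cite{Bet,MP})
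\begin{equation}\label{hug}
\Hg(V_1,V_2):=e_2-e_1+\tfrac12(p_1+p_2)(\tau_2-\tau_1)=R(\tau_1,\tau_2,S_1)+\int_{S_1}^{S_2}W(\tau_1,\tau_2,s)\,ds,
\end{equation}
where
\begin{align*}
R(\tau_1,\tau_2,S)&=\tfrac12\int_{\tau_1}^{\tau_2}(t-\tau_1)(\tau_2-t)\,p_{\tau\tau}(t,S)\,dt,\\
W(\tau_1,\tau_2,S)&=T(\tau_2,S)+\tfrac12T_\tau(\tau_2,S)(\tau_1-\tau_2).
\end{align*}
Indeed $R$ is the error of the trapezoid rule and $W=\partial\Hg/\partial S_2$. The condition that decides regularity is the following.
\begin{enumerate}
\item[(C)] $p_{\tau\tau}\ge0$ on $\Omega$, and $W(\tau_1,\tau_2,S)>0$ whenever $\tau_1<\tau_2$ and the isentrope $S$ is straight on $[\tau_1,\tau_2]$.
\end{enumerate}
The second part is void for strictly convex isentropes. It also follows from Bethe's condition $\Gamma\ge-2$, hence from $p_S\ge0$, because then
\begin{equation}\label{bethe}
W=T\Big(1+\Gamma\,\frac{\tau_2-\tau_1}{2\tau_2}\Big)>0\qquad\text{for }\tau_1\le\tau_2 .
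\end{equation}

Call a compact rectangle $K\subset\Omega$ \emph{compressive} if $p_{\tau\tau}\ge0$ on $K$ and $\Hg(V_1,V_2)>0$ for all $V_1,V_2\in K$ with $\tau_1<\tau_2$ and $S_1<S_2$. By \eqref{hug}, this holds if $p_{\tau\tau}\ge0$ and $W>0$ for $\tau_1<\tau_2$ in $K$.

\begin{lemma}\label{l:thin}
Assume (C). For each compact rectangle $K\subset\Omega$ there is $\delta>0$ such that every compact subrectangle of height at most $\delta$ in the $S$ direction is compressive.
\end{lemma}
\begin{proof}
Otherwise there is a convergent sequence of pairs with $\tau_1<\tau_2$, $0<S_2-S_1\to0$ and $\Hg\le0$. At the limit $R=0$, so the volumes coincide or are joined by a straight piece. In both cases $W>0$ there. Then \eqref{hug} gives $\Hg>0$ far out in the sequence, a contradiction.
\end{proof}

Let $\rho\ge0$, $\vec u$, $S$ be measurable functions of the polar angle, with $V\in\Omega$ where $\rho>0$. Where $\rho=0$ we set $\vec u$, $p$ and all fluxes equal to zero. Put $H=h+|\vec u|^2/2$. We speak of a \emph{flow} if the fluxes in
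\begin{equation}\label{euler}
\nabla\cdot(\rho\vec u)=0,\quad \nabla\cdot(\rho\vec u\otimes\vec u+pI)=0,\quad \nabla\cdot(\rho H\vec u)=0,\quad \nabla\cdot(\rho S\vec u)\ge0
\end{equation}
are locally integrable and \eqref{euler} holds in distributions on $\R^2$. The conserved variables are $U=(\rho,\rho\vec u,\rho e+\rho|\vec u|^2/2)$. A flow is \emph{bounded} if it has no vacuum and $(V,\vec u)$ takes values in a compact subset of $\Omega\times\R^2$. It is \emph{without stagnation} if $\vec u\ne0$ almost everywhere on $\{\rho>0\}$.

For a $BV$ function $f$ of one variable, $\tilde df$ denotes the diffuse (non-atomic) part of the measure $df$. We write $f\in SBV$ if $\tilde df$ is absolutely continuous. We use two standard facts \cite[Theorem 3.96, Proposition 3.92]{AFP}. Diffuse parts obey the ordinary chain rule for $C^1$ functions. Also, $\tilde df$ vanishes on the set of continuity points at which $f=0$.

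\section{Weak form in polar components; sectors}

Let $\vec l=(\cos\theta,\sin\theta)$, $\vec n=(-\sin\theta,\cos\theta)$ and $\vec u=L\vec l+N\vec n$. (Our $N$ has the opposite sign to that of \cite{Rob}.) An integrable field $\vec F(\theta)$ has divergence $r^{-1}(\vec F\cdot\vec l+(\vec F\cdot\vec n)')$ off the origin. Cutting out a disc of radius $\varepsilon$ changes the weak form by $\bO(\varepsilon)$. So \eqref{euler} is equivalent to
\begin{equation}\label{polar}
\begin{gathered}
(\rho N)'=-\rho L,\qquad(\rho N^2+p)'=-2\rho NL,\qquad(\rho NL)'=\rho(N^2-L^2),\\
(\rho NH)'=-\rho LH,\qquad(\rho NS)'\ge-\rho LS
\end{gathered}
\end{equation}
in distributions on the circle. We take the absolutely continuous versions of
\[
m=\rho N,\qquad q=m^2,\qquad P=\rho N^2+p .
\]
A \emph{sector} is a component of $\{m\ne0\}$. Almost everywhere on $\{m=0\}$ we have $m'=0$, hence $\vec u=0$. On an arc where $m=0$, the pressure equals $P$ and is constant. As noted in \cite{Rob}, the density of gas at rest on such an arc can be arbitrarily irregular. We therefore study $\hat U$, defined as $U$ on the sectors and $0$ elsewhere, and we define $\hat\rho$ likewise. Without stagnation $\hat U=U$.

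A reflection changes the sign of $m$. So when discussing a single sector we always assume $m>0$, and the gas then moves toward increasing $\theta$.

\begin{lemma}\label{l:sector}
No sector is the whole circle. On a sector $\oi\alpha\beta$ the following hold.
\begin{enumerate}
\item[(a)] $H$ is constant, $S$ is nondecreasing, and $L$ is locally absolutely continuous with $L'=N$.
\item[(b)] $L$ has exactly one zero $\bar\theta$. The function $q$ increases strictly on the \emph{inflow part} $\oi\alpha{\bar\theta}$ and decreases strictly on the \emph{outflow part} $\oi{\bar\theta}\beta$.
\item[(c)] $P=p+q\tau$ and $B:=h+q\tau^2/2$ are locally absolutely continuous, with
\begin{equation}\label{PB}
dP=\tau\,dq,\qquad dB=\tfrac12\tau^2\,dq .
\end{equation}
\item[(d)] On each compact subinterval, $V$ stays in a compact subset of $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{polar}, $mL$ and $mH$ are absolutely continuous and $mS$ is $BV$. Dividing by $m>0$ and using $m'=-\rho L$ gives (a). Thus $L$ increases strictly, which is impossible on the whole circle. Since $m(\alpha)=m(\beta)=0$, the derivative $m'=-\rho L$ takes both signs, and (b) follows. For (c), note that $\tau q'=-2mL$ and $B=H-L^2/2$. Part (d) follows from the monotonicity of $S$, the inequalities $\tau\le P/q$ and $p\le P$, and \eqref{eos}.
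\end{proof}

The computation can be reversed. Suppose that $m>0$ and $L\ne0$ are Lipschitz on an interval, that $V$ stays in a compact set, and that $S$ is nondecreasing. If \eqref{PB} holds together with
\begin{equation}\label{rebuild}
B+L^2/2=\text{const},\qquad d\theta=-\tau\,dm/L,\qquad N=m\tau,
\end{equation}
then $dL=N\,d\theta$, and \eqref{polar} follows.

We fix a set $G$ of full measure on which $m$, $L$, $P$, $B$, $H$, $S$ agree with their continuous or monotone versions. Values of $V$ are always taken at points of $G$, and limits, oscillations and variations are taken along $G$. We abbreviate $\tau_i=\tau(\theta_i)$, and so on.

\section{Tangent parabolas and jump conditions}

For $V\in\Omega$ and $q\in\R$ let
\[
Q[V,q](t)=e-p\,(t-\tau)+\tfrac12q\,(t-\tau)^2 .
\]
This is the quadratic with second derivative $q$ that is tangent to $e(\cdot,S)$ at $\tau$. We say that it is \emph{tangent at $V$}. In a sector put $Q_\theta(t)=B-Pt+qt^2/2$. It depends continuously on $\theta$, and equals $Q[V(\theta),q(\theta)]$ on $G$.

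The \emph{polar form} of a polynomial $Q$ of degree at most two is $Q\langle s,t\rangle=Q(s)+\frac12Q'(s)(t-s)$. It is symmetric in $s$ and $t$, and the polar form of $(\cdot-r)^2$ is $(s-r)(t-r)$. If $Q_i$ is tangent at $V_i$, then
\begin{equation}\label{polarH}
\Hg(V_1,V_2)=(Q_2-Q_1)\langle\tau_1,\tau_2\rangle .
\end{equation}
In particular, two states with different volumes have a common tangent parabola exactly when $\Hg=0$, and its second derivative is $q=-[p]/[\tau]$. These are the Rankine--Hugoniot conditions. The next lemma extends them to rays that are far apart.

\begin{lemma}\label{l:key}
For $\theta_1<\theta_2$ in a sector,
\begin{align}
Q_{\theta_2}(t)-Q_{\theta_1}(t)&=\tfrac12\int_{\theta_1}^{\theta_2}(t-\tau)^2\,dq,\label{key}\\
\Hg(V_1,V_2)&=\tfrac12\int_{\theta_1}^{\theta_2}(\tau-\tau_1)(\tau-\tau_2)\,dq.\label{keyH}
\end{align}
\end{lemma}
\begin{proof}
Integrate \eqref{PB}, and then apply \eqref{polarH}.
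\end{proof}

\begin{lemma}\label{l:const}
Let $I$ be a subinterval of a sector. Suppose that $|V-V'|\le C\|Q[V,q]-Q[V',q]\|$ for all values $V,V',q$ taken on $I$, where $\|\cdot\|$ is a norm on quadratics. Then $V$ is constant on $I$.
\end{lemma}
\begin{proof}
By \eqref{key},
\[
Q[V(\theta),q(\theta)](t)-Q[V_1,q(\theta)](t)=\tfrac12\int_{\theta_1}^\theta\big((t-\tau)^2-(t-\tau_1)^2\big)\,dq .
\]
So $|V(\theta)-V_1|\le C'\int_{\theta_1}^\theta|V-V_1|\,|dq|$ on compact subintervals, and Gronwall's inequality applies.
\end{proof}

The level set argument in the next proof goes back to Dafermos \cite{Daf}.

\begin{lemma}\label{l:bv}
Suppose $V$ is locally $BV$ on an open subinterval of a sector. Let $Z$ be the set of its continuity points at which $q=\lambda$, that is, $N=c$. Then $\Hg(V_-,V_+)=0$ at each jump, and
\begin{equation}\label{diff}
dp=-q\,d\tau,\qquad dh=-\tfrac12q\,d(\tau^2),\qquad d\vec u=m\vec n\,d\tau .
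\end{equation}
Moreover $\tilde dS=0$, the measure $\tilde d\tau$ is concentrated on $Z$, and
\begin{equation}\label{sonic}
p_{\tau\tau}\,\tilde d\tau=-1_Z\,dq .
\end{equation}
\end{lemma}
\begin{proof}
The jump condition is a limit of \eqref{keyH}. The product rule, \eqref{PB}, $dL=N\,d\theta$ and $dN=-L\,d\theta+m\,d\tau$ give \eqref{diff}. Hence $T\,\tilde dS=\tilde dh-\tau\,\tilde dp=0$, and then $(q-\lambda)\,\tilde d\tau=0$. Finally, $\tilde d(\lambda-q)=-p_{\tau\tau}\tilde d\tau-dq$ vanishes on $Z$.
\end{proof}

\begin{lemma}\label{l:finite}
In a bounded flow, $V$ is constant near each end of each sector. The number of sectors is bounded in terms of the equation of state and a compact set containing the values of $(V,\vec u)$.
\end{lemma}
\begin{proof}
By \eqref{eos}, $(p,S)$ are global coordinates on $\Omega$ with range $\oi0\infty\times J$, and $\partial h/\partial S=T>0$ at fixed $p$. So $V\mapsto Q[V,0]=h-pt$ is bi-Lipschitz on compact sets. Thus there is $\varepsilon>0$ such that Lemma \ref{l:const} applies wherever $m\le\varepsilon$. If $m\le\varepsilon$ on a whole sector, then $V$ and $\vec u$ are constant there, and the width is $\pi$. Otherwise the width is at least $2\varepsilon/\sup|\rho L|$.
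\end{proof}

\section{Outflow and inflow}

Say that $\tau$ \emph{crosses} a nonempty open interval upward between $\theta_1<\theta_2$ if the interval lies in $\oi{\tau_1}{\tau_2}$, and downward if it lies in $\oi{\tau_2}{\tau_1}$. It crosses \emph{twice} if the same happens between $\theta_3<\theta_4$, with $\theta_2<\theta_3$. Suppose no interval is crossed upward twice. Then the increasing steps of any partition cover disjoint open intervals, so
\begin{equation}\label{three}
\Var\tau\le3\osc\tau .
\end{equation}
The same holds with ``downward'' in place of ``upward''.

\begin{lemma}\label{l:out}
Suppose that on a subinterval of the outflow part $V$ stays in a rectangle where $p_{\tau\tau}\ge0$. Then \eqref{three} holds there. If the isentropes are strictly convex, then
\begin{equation}\label{lax}
\theta_1<\theta_2,\ \tau_2<\tau_1\quad\Longrightarrow\quad q_1>\lambda_1,\ q_2<\lambda_2 ,
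\end{equation}
and the same is true for the two sides of a jump at which $\tau$ decreases.
\end{lemma}
\begin{proof}
Let $f_\theta(t)=e(t,S(\theta))-Q_\theta(t)$. For $\theta<\theta'$, \eqref{key} and $T>0$ give $f_\theta(t)\le f_{\theta'}(t)$, with equality for at most one $t$. By tangency $f_\theta(t)=(t-\tau)^2g_\theta(t)$, where
\[
g_\theta(t)=\int_0^1(1-s)\,\lambda\big(\tau+s(t-\tau),S\big)\,ds-\tfrac12q
\]
is nonincreasing in $t$.

Let $\theta_1<\theta_2$ and $\tau_2<\tau_1$. Since $f_{\theta_i}(\tau_i)=0$, we get $g_{\theta_1}(\tau_2)\le0\le g_{\theta_2}(\tau_1)$. Therefore $f_{\theta_1}\le0\le f_{\theta_2}$ on $[\tau_2,\tau_1]$. Two downward crossings of an interval would give $f_{\theta_3}\le0\le f_{\theta_2}$ on it, which is impossible. This proves \eqref{three}.

For strictly convex isentropes $g_\theta$ decreases strictly. Since $2g_\theta(\tau)=\lambda-q$, this gives \eqref{lax}. The argument applies unchanged to one-sided limits.
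\end{proof}

For an interval $I$ of angles, let $\mathcal K(I)$ be the cone of polynomials $\int(t-r)^2\,d\nu(r)$, where $\nu\ge0$ is a finite measure on $[\inf_I\tau,\sup_I\tau]$.

\begin{lemma}\label{l:in}
Suppose that on a subinterval $I$ of the inflow part $V$ stays in a compressive rectangle. Let $\theta_1<\theta_2$ lie in $I$, with $\tau_1<\tau_2$. Then there are $s\in[S_1,S_2]$ and a quadratic $\Pi$ such that
\[
e(\cdot,s)=\Pi\text{ on }[\tau_1,\tau_2],\qquad\Pi-Q_{\theta_1}\in\mathcal K(I),\qquad Q_{\theta_2}-\Pi\in\mathcal K(I).
\]
In particular, $\tau$ is nonincreasing on $I$ if the isentropes are strictly convex in the rectangle.
\end{lemma}
\begin{proof}
Let $M$ be the supremum of $\tau(y)-\tau(x)$ over the pairs $\theta_1\le x<y\le\theta_2$ with $\tau(x)\le\tau_1$ and $\tau(y)\ge\tau_2$. Choose such pairs $(x_n,y_n)$ that come within $1/n$ of $M$. By the definition of $M$,
\[
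\tau(x_n)-1/n\le\tau\le\tau(y_n)+1/n\qquad\text{on }[x_n,y_n].
\]
So \eqref{keyH} gives $\Hg(V(x_n),V(y_n))\le\bO(1/n)$. Along a subsequence $x_n\to x$, $y_n\to y$, $V(x_n)\to(a,s)$ and $V(y_n)\to(a',s')$. Here $a\le\tau_1<\tau_2\le a'$, $s\le s'$ and $\Hg\le0$. As the rectangle is compressive, $s=s'$ and $R(a,a',s)=0$. Thus $e(\cdot,s)$ equals a quadratic $\Pi$ on $[a,a']$.

By tangency, $\Pi-Q_x=\kappa(t-a)^2$ and $Q_y-\Pi=\kappa'(t-a')^2$. The sum is nonnegative by \eqref{key}, so $\kappa,\kappa'\ge0$. It remains to add $Q_x-Q_{\theta_1}$ and $Q_{\theta_2}-Q_y$, which lie in $\mathcal K(I)$.
\end{proof}

\begin{lemma}\label{l:small}
Every state has a neighborhood with the following property. If, on a subinterval of the inflow or outflow part, $V$ stays in a compact rectangle in this neighborhood on which $p_{\tau\tau}\ne0$, then \eqref{three} holds there.
\end{lemma}
\begin{proof}
Choose the neighborhood so that $W>0$ in it, for either order of $\tau_1$ and $\tau_2$. If $p_{\tau\tau}>0$, apply Lemmas \ref{l:out} and \ref{l:in}. Besides the stated hypotheses, their proofs use only $T>0$, the monotonicity of $S$ and $q$, tangency, and \eqref{key}. The substitution $(\tau,t)\mapsto(-\tau,-t)$ preserves all of these, as well as $W$, and it reverses the sign of $p_{\tau\tau}$. This settles the case $p_{\tau\tau}<0$.
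\end{proof}

\section{Regularity of bounded flows}

We need one fact about straight pieces. Suppose that $p_{\tau\tau}\ge0$ on $\Omega$ and that the isentrope $S_0$ is straight on $[a,a']$. Then $p_{\tau\tau}$ attains its minimum there, so $T_{\tau\tau\tau}=-p_{\tau\tau S}=0$. Hence there is a polynomial $w$ of degree at most two such that
\begin{equation}\label{w}
\text{$T(\cdot,S_0)=w$ to second order at each point of $[a,a']$,}\qquad W(a,a',S_0)=w\langle a,a'\rangle .
\end{equation}
This is trivially true for $a=a'$ as well.

\begin{theorem}\label{th:suff}
Assume (C). Then $\hat U$, $\vec u$ and $p$ are $BV$ for every bounded flow. If $p_{\tau\tau}>0$ on $\Omega$, then $\hat U$ is a Lipschitz function plus a saltus function. In that case the total variation and the Lipschitz constant are bounded in terms of the equation of state and a compact set containing the values of $(V,\vec u)$.
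\end{theorem}
\begin{proof}
By Lemma \ref{l:finite}, \eqref{diff} and the monotonicity of $S$, it suffices to bound $\Var\tau$ on one sector. Lemma \ref{l:out} does so on the outflow part.

For the inflow part, fix $\theta_0\in[\alpha,\bar\theta]$. Let $I_n$ be open one-sided neighborhoods of $\theta_0$ in the inflow part, shrinking to $\theta_0$. We claim that for some $n$ no interval is crossed upward twice in $I_n$. By \eqref{three} and compactness, this gives finite variation.

Let $a_n=\inf_{I_n}\tau\to a$ and $a_n'=\sup_{I_n}\tau\to a'$, and let $S_0$ be the one-sided limit of $S$. By Lemma \ref{l:thin}, Lemma \ref{l:in} applies on $I_n$ for large $n$. If $a<a'$, each $I_n$ contains upward crossings of intervals arbitrarily close to $\oi a{a'}$. So the isentrope $S_0$ is straight on $[a,a']$. Whether or not $a<a'$, we thus have \eqref{w}, and $w\langle a,a'\rangle>0$ by (C) or by $T>0$.

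Suppose that each $I_n$ contains $\theta_1<\dots<\theta_4$ giving two upward crossings of an interval. Let $t_n$ be a point of that interval. Lemma \ref{l:in} provides $(s_n,\Pi_n)$ for the first crossing and $(s_n',\Pi_n')$ for the second. The polynomial
\[
\Pi_n'-\Pi_n=(\Pi_n'-Q_{\theta_3})+(Q_{\theta_3}-Q_{\theta_2})+(Q_{\theta_2}-\Pi_n)
\]
is a nonzero element of $\mathcal K(I_n)$. Near $t_n$ it equals $e(\cdot,s_n')-e(\cdot,s_n)$, so $s_n<s_n'$. Put $w_n=(\Pi_n'-\Pi_n)/(s_n'-s_n)$. Along a subsequence $t_n\to t\in[a,a']$. The value and first two derivatives of $w_n$ at $t_n$ then converge to those of $T(\cdot,S_0)$ at $t$. Hence $w_n\to w$.

However, $w_n\in\mathcal K(I_n)$ gives
\[
w_n\langle a_n,a_n'\rangle=\int(a_n-r)(a_n'-r)\,d\nu_n(r)\le0 .
\]
In the limit $w\langle a,a'\rangle\le0$. This contradiction proves the claim.

Now let $p_{\tau\tau}>0$. The inflow part splits into a bounded number of intervals on which $\osc S\le\delta$. On each of them $\tau$ is monotone, by Lemmas \ref{l:thin} and \ref{l:in}. This gives the uniform bound on the variation. By \eqref{sonic}, $\tilde d\tau$ has the bounded density $1_Z\,2m\rho L/p_{\tau\tau}$. Lemma \ref{l:bv} and the chain rule then give a bounded density for $\tilde d\hat U$.
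\end{proof}

\section{Irregular flows}

We construct irregular inflow as a function of $q$ and then complete it to a flow on the circle. A \emph{train} is a measurable map $V$ from an interval $[q_\circ,q_*]\subset\oi0\infty$ to a compact subset of $\Omega$, such that $S$ is nondecreasing and
\[
Q[V(q),q](t)-Q[V(q_\circ),q_\circ](t)=\tfrac12\int_{q_\circ}^q(t-\tau)^2\,dq\qquad\text{for all }q .
\]

\begin{lemma}\label{l:close}
Let $V$ be a train. Suppose that $V(q_n)\to A:=V(q_*)$ for some $q_n\to q_*$ with $q_n<q_*$. Suppose also that $\lambda(\cdot,S_A)$ is monotone on a left neighborhood and on a right neighborhood of $\tau_A$. Then for large $n$ there is a bounded flow with $\inf|\vec u|>0$ that contains a bi-Lipschitz reparametrization of $V|_{[q_n,q_*]}$.
\end{lemma}
\begin{proof}
Take $H$ larger than $\sup B$ and than $h(A)+c(A)^2/2$. Put $m=\sqrt q$ and $L=-\sqrt{2(H-B)}$. Define $N$ and $\theta(q)$ by \eqref{rebuild}, with $\theta(q_*)=0$. This solves \eqref{polar} on an arc, and $\theta(q)$ is bi-Lipschitz.

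The velocities $\vec u_n$ at $q_n$ converge to the velocity $\vec u_*$ at $q_*$, and $|\vec u_*|>c(A)$. Their direction angles satisfy $\phi_n\to\phi_*\in\oi{\pi/2}\pi$. Keep the solution on $[\theta(q_n),0]$. Continue it by the constant state $(V(q_n),\vec u_n)$ down to $\theta=\phi_n-\pi$, where $N=0$. Continue it by $(A,\vec u_*)$ for $\theta>0$. The latter state has $N=c$ and $L>0$ at some $\theta^*\in\oi0{\phi_*}$.

For $t$ near $\tau_A$ we construct an admissible wave near $\theta^*$ that changes the volume from $\tau_A$ to $t$. On each side of $\tau_A$ one of two cases applies.

\emph{Case 1: $\lambda(t,S_A)$ is nondecreasing as $t$ moves away from $\tau_A$.} Then $R(\tau_A,t,S_A)\le0$ and $R=\bO(|t-\tau_A|^3)$, while $W>0$ near $A$. So $\Hg(A,(t,S))=0$ has a smooth solution with $0\le S-S_A=\bO(|t-\tau_A|^3)$. For it, $m^2:=-[p]/[\tau]\to\lambda(A)$ as $t\to\tau_A$. Place this shock, with $L$ continuous, on the ray near $\theta^*$ where $N=m\tau_A$. Then $\vec u_-\times\vec u_+=Lm(t-\tau_A)$.

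\emph{Case 2: $\lambda(t,S_A)$ is nonincreasing as $t$ moves away from $\tau_A$.} Take $V=(t,S_A)$, $q=\lambda(V)$ and $L=\sqrt{2(H-B)}$. Then \eqref{PB} holds as an identity in $t$. Formula \eqref{rebuild} defines an angle $\theta(t)$ that starts at $\theta^*$ and is nondecreasing as $t$ moves away. Substituting the generalized inverse $t(\theta)$ gives a weak solution with constant entropy. This fan is continuous if $\lambda$ is strictly monotone. Along it, $\vec u\times d\vec u=Lm\,dt$.

In both cases the angle through which $\vec u$ turns is continuous in $t$, tends to $0$ as $t\to\tau_A$, and has the sign of $t-\tau_A$. So for large $n$ one of these waves, or the trivial one, turns the direction from $\phi_*$ to $\phi_n$. Continue its final state up to $\theta=\phi_n$, where $N=0$.

We now have a solution on a half plane, with $N=0$ on the boundary line. Reflect it across that line. There $m=0$ and the pressures agree, so \eqref{polar} holds on the circle.
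\end{proof}

A \emph{chain} is a sequence $V_n$ in a compact subset of $\Omega$ such that:
\begin{itemize}
\item $\tau_n\ne\tau_{n+1}$, $\Hg(V_n,V_{n+1})=0$ and $S_n\le S_{n+1}$;
\item $q_n=-(p_{n+1}-p_n)/(\tau_{n+1}-\tau_n)$ is positive and increases strictly to a finite limit $q_*$;
\item $V_{2n}$ converges to a state $A$.
\end{itemize}
Consecutive states have a common tangent parabola with second derivative $q_n$. Hence $V=V_n$ on $[q_{n-1},q_n[$, with $V(q_*)=A$, is a train satisfying the first hypothesis of Lemma \ref{l:close}.

The first construction below starts from a jump that produces no entropy. Such jumps are familiar from the theory of nonclassical shocks \cite{LeF}.

\begin{theorem}\label{th:iff}
Let the equation of state satisfy \eqref{eos}.
\begin{enumerate}
\item[(a)] Every bounded flow without stagnation is $BV$ if and only if (C) holds. If (C) fails, there is such a flow whose density lacks a one-sided limit at some ray.
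\item[(b)] Every bounded flow without stagnation is a Lipschitz function plus a saltus function if and only if $p_{\tau\tau}>0$ on $\Omega$.
\end{enumerate}
\end{theorem}
\begin{proof}
Sufficiency is Theorem \ref{th:suff}. For the rest of (a), we construct a chain whose even and odd volumes have different limits, and to which Lemma \ref{l:close} applies.

\emph{Case 1: $p_{\tau\tau}(t_2,S_0)<0$ at some state.} By \eqref{eos}, $\lambda(\cdot,S_0)$ is unbounded near $b$. So there is $t_1<t_2$ such that its minimum $\lambda_*$ over $[t_1,t_2]$ is attained at neither endpoint. By Sard's theorem we can let $q\searrow\lambda_*$ through regular values of $\lambda(\cdot,S_0)$.

The function $g_q(t)=e(t,S_0)-qt^2/2$ is not convex on $[t_1,t_2]$. So an affine function touches it from below on this interval at two points $a<a'$. These are interior for $q$ near $\lambda_*$. Indeed, suppose $a=t_1$ along a sequence. Since $g_q$ is strictly convex on a fixed neighborhood of $t_1$, the point $a'$ stays away from $t_1$. In the limit the convex function $g_{\lambda_*}$ lies on or above a chord starting at $t_1$, so it is affine there. This contradicts $\lambda(t_1,S_0)>\lambda_*$. The endpoint $t_2$ is treated in the same way.

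Also $g_q''\ne0$ at $a$ and $a'$. Otherwise $g_q'''$ would vanish there too, and $q$ would be a critical value. We have found a parabola $Q^0$, with second derivative $q>0$, tangent at $(a,S_0)$ and $(a',S_0)$, where $\lambda\ne q$.

The tangency equations $e=Q(\tau)$, $e_\tau=Q'(\tau)$ have Jacobian $T(q-\lambda)\neq0$ at these states. So each quadratic $Q$ near $Q^0$ is tangent at unique states $A(Q)$ and $A'(Q)$ near them, which depend smoothly on $Q$. A variation $\dot Q$ changes their entropies according to $T\dot S=\dot Q(\tau)$. Let $\Delta(Q)=S_{A'}-S_A$, and consider two motions in a parameter $s$:
\begin{itemize}
\item adding $s(t-\tau_A)^2$ to $Q$ fixes $A$ and increases $\Delta$ at the rate $(\tau_{A'}-\tau_A)^2/T(A')$;
\item adding $s(t-\tau_{A'})^2$ fixes $A'$ and decreases $\Delta$ at the rate $(\tau_{A'}-\tau_A)^2/T(A)$.
\end{itemize}
Both rates are bounded below near $Q^0$, and both motions increase $Q''$.

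Let $O$ be the open dense set of states near which $p_{\tau\tau}$ is positive, negative, or identically zero. Take a parabola near $Q^0$ that is tangent at a state of $O$ near $(a,S_0)$. Use the first motion, with $s$ of either sign, to reach a parabola $Q_0$ with $\Delta(Q_0)=0$.

From $Q_0$, apply the two motions alternately with $s>0$. Stop them at parabolas $Q_1,Q_2,Q_3,\dots$ with
\[
\Delta=\varepsilon,\ -\varepsilon/2,\ \varepsilon/4,\ \dots
\]
The total parameter length is $\bO(\varepsilon)$. So for small $\varepsilon$ the process stays near $Q_0$ and converges to some $Q_\infty$ with $A(Q_\infty)\in O$. Let $V_n=A(Q_n)$ for even $n$ and $V_n=A'(Q_n)$ for odd $n$. Then $Q_{n+1}$ is tangent at both $V_n$ and $V_{n+1}$, and $S_{n+1}-S_n=2^{-n}\varepsilon$. This is the required chain.

\emph{Case 2: $p_{\tau\tau}\ge0$, but $W\le0$ for some straight piece of an isentrope $S_0$.} Since $W=T>0$ for equal volumes, we can shrink the piece to $[a,a']$ with $a<a'$ and $W(a,a',S_0)=0$. Let $\Pi$ be the quadratic equal to $e(\cdot,S_0)$ on it, and take $w$ from \eqref{w}. Put $a_n=a$ for even $n$ and $a_n=a'$ for odd $n$. Put $k_n=w(a_n)/(a'-a)^2>0$. Since $w\langle a,a'\rangle=0$,
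\[
w(t)=k_n(t-a_{n+1})^2+k_{n+1}(t-a_n)^2 .
\]
We look for $V_n=(a_n+y_n/k_{n+1},\,S_0+\sigma_n)$ with $\sigma_n=-2^{-n}$.

The functions $e(\cdot,S_0)-\Pi$ and $T(\cdot,S_0)-w$ vanish to infinite order at $a$ and $a'$. Suppose $|y_n|,|y_{n+1}|\le2^{-2n/3}$. Then at $V_n$ and $V_{n+1}$, the values of $e$ and $e_\tau$ equal those of $\Pi+\sigma w$ and $\Pi'+\sigma w'$ up to $\bO(4^{-n})$. By \eqref{polarH},
\[
\frac{\Hg(V_n,V_{n+1})}{\sigma_{n+1}-\sigma_n}=w\langle\tau_n,\tau_{n+1}\rangle+\bO(2^{-n})=(a_{n+1}-a_n)(y_n-y_{n+1})+\bO(2^{-n}).
\]
By the intermediate value theorem there are $M$ and $n_0$ with the following property. If $n\ge n_0$ and $|y_{n+1}|\le M2^{-n}$, then $\Hg(V_n,V_{n+1})=0$ for some $y_n$ with $|y_n-y_{n+1}|\le M2^{-n}$. In particular $|y_n|\le M2^{1-n}$.

Start from $y_j=0$ and descend to $n_0$. Then let $j\to\infty$ along a diagonal subsequence. This gives $y_n=\bO(2^{-n})$ with $\Hg(V_n,V_{n+1})=0$ for all $n\ge n_0$. From $w'(a_n)=2k_n(a_n-a_{n+1})$ we get
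\[
q_n=\Pi''+2(k_n\sigma_n+k_{n+1}\sigma_{n+1})+\bO(4^{-n}).
\]
Hence $q_n\to\Pi''>0$, and $q_{n+1}-q_n=2k_n(\sigma_{n+2}-\sigma_n)+\bO(4^{-n})>0$ for large $n$. A tail of the sequence is the required chain. This proves (a).

For (b), we may now assume that $p_{\tau\tau}\ge0$ and that $p_{\tau\tau}(\tau_0,S_0)=0$ at some state. By \eqref{eos}, this isentrope is not straight on $[\tau_0,\infty[$. So there is an interval $\oi a{a'}$ on which $p_{\tau\tau}(\cdot,S_0)>0$, with $p_{\tau\tau}(a,S_0)=0$. Setting $S=S_0$ and solving $\lambda(\tau,S_0)=q$ gives a continuous train that ends at $(a,S_0)$. On it $d\tau/dq=-1/p_{\tau\tau}\to-\infty$. Lemma \ref{l:close} gives a flow whose density is continuous but not Lipschitz on an arc.
\end{proof}

\section{Structure of flows without a priori bounds}

In this section the isentropes are strictly convex and $\Gamma\ge-2$. The flow is arbitrary. By \eqref{bethe}, every compact rectangle is compressive.

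\begin{lemma}\label{l:types}
In every sector $\tau$ is nonincreasing on the inflow part, and it decreases at every jump. The sector is of one of two types.
\begin{enumerate}
\item[I.] On the outflow part, $V$ is constant apart from at most one jump.
\item[II.] On the outflow part, $S$ is constant and $\tau$ is continuous, nondecreasing and nonconstant.
\end{enumerate}
The quantities $\rho,p,e,h$ vary in the direction opposite to $\tau$, and $|\vec u|$ varies in the same direction as $\tau$. All five are bounded on the sector, and $N\to0$ at both of its ends.
\end{lemma}
\begin{proof}
By Lemmas \ref{l:sector}(d), \ref{l:out} and \ref{l:in}, $\tau$ is nonincreasing on the inflow part and locally $BV$ on the sector. At a jump $\Hg=0$ and $S_-\le S_+$. So $\tau_+<\tau_-$, by \eqref{hug} and \eqref{bethe}.

Suppose $\tau$ is nondecreasing on the outflow part. Then it has no jump there, and $S$ is constant by Lemma \ref{l:bv}. So the sector is of one of the two types.

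Otherwise there are continuity points $\theta_1<\theta_2$ in the outflow part with $\tau_2<\tau_1$. We claim that $V=V_2$ on $[\theta_2,\beta[$. Suppose this holds only up to a maximal $\theta_3\in[\theta_2,\beta[$. As $q$ decreases, \eqref{lax} gives $q(\theta_3)<\lambda_2$. By \eqref{lax} again there is no jump at $\theta_3$, so $q<\lambda$ near $\theta_3$. In that neighborhood there are no jumps, and $\tilde dV=0$ by Lemma \ref{l:bv}. This contradicts maximality.

In the same way $V=V_1$ on $]\bar\theta,\theta_1]$. Every continuity point $\theta$ between $\theta_1$ and $\theta_2$ has $\tau(\theta)<\tau_1$ or $\tau(\theta)>\tau_2$. So $V$ is constant on $[\theta,\beta[$ or on $]\bar\theta,\theta]$. It follows that the sector is of type I.

The directions of variation follow from \eqref{diff}, from $e_\tau<0<e_S$, and from $|\vec u|^2=2(H-h)$. Hence $\rho,p,e,h$ are bounded by their values at $\bar\theta+$ or in the final constant state, and $|\vec u|^2<2H$. Finally, $N^2=2(H-h)-L^2$ has a limit at each end. If this limit were positive, $(\ln m)'=-L/N$ would be bounded near that end. This is impossible since $m\to0$.
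\end{proof}

The idea of counting sectors by the turning of the velocity is taken from \cite{Rob}, where it is carried out with the polytropic shock polar.

\begin{theorem}\label{th:free}
Suppose the isentropes are strictly convex and $\Gamma\ge-2$. Then every flow has the following properties.
\begin{enumerate}
\item[(a)] There are at most three sectors, and $\hat U$, $\vec u$ and $p$ are bounded and $BV$.
\item[(b)] The circle is a union of two arcs on each of which $p$ is monotone. On the circle,
\[
\Var p=2(\sup p-\inf p),\qquad\Var\hat\rho\le6\sup\hat\rho,\qquad\Var\vec u\le(6+2\pi)\sup|\vec u| .
\]
\item[(c)] If $p_{\tau\tau}>0$, then $\hat U$, $\vec u$ and $p$ are $SBV$. For a polytropic gas with exponent $\gamma>1$, the continuous parts of $\vec u$ and $p$ are Lipschitz with constants $2\sup|\vec u|/(\gamma+1)$ and $\sup\rho|\vec u|^2/(\gamma+1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
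In a sector write $(L,N)=|\vec u|(\cos\psi,\sin\psi)$ with $0<\psi<\pi$. Then $\phi=\theta+\psi$ is the direction of $\vec u$. By Lemma \ref{l:types}, $\psi(\alpha+)=\pi$, $\psi(\bar\theta\pm)=\pi/2$ and $\psi(\beta-)=0$. By \eqref{diff}, $|\vec u|^2\tilde d\phi=Lm\,\tilde d\tau$, and $\vec u_-\times\vec u_+=Lm[\tau]$ at jumps. So $d\phi$ has the sign of $L\,d\tau$.

Thus $\phi$ is nondecreasing on the inflow part, which gives $\bar\theta-\alpha\ge\pi/2$. In type II it is also nondecreasing and nonconstant on the outflow part, which gives $\beta-\bar\theta>\pi/2$. Sectors of type I are therefore wider than $\pi/2$, and sectors of type II are wider than $\pi$. Their numbers satisfy
\begin{equation}\label{count}
n_{\rm I}+2n_{\rm II}\le3 .
\end{equation}

At the ends of a sector $mN\to0$, so $p$ tends to the value of the continuous function $P$. Between sectors $p=P$ is constant. A sector of type I is one interval of monotonicity of $p$, and a sector of type II consists of two. By \eqref{count}, the circle is a union of at most three consecutive closed arcs on which $p$ is monotone. Among three such arcs, two have the same direction. They are adjacent and can be merged. This proves the statements about $p$ in (b).

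On each sector $\rho$ rises and then possibly falls, so the sector contributes at most $2\sup\hat\rho$ to $\Var\hat\rho$.

Let $M=\sup|\vec u|$. The speed on one sector, extended by zero, has variation at most $2M$ in type I and $4M$ in type II. The total is at most $6M$ by \eqref{count}. Since $\phi$ is monotone on both parts of the sector, its variation is
\[
(\bar\theta-\alpha-\pi/2)+|\beta-\bar\theta-\pi/2|\le\beta-\alpha .
\]
So changes of direction add at most $2\pi M$. This completes (b). On each sector $\rho$, $e$ and $\vec u$ are now bounded and $BV$, and (a) follows.

If $p_{\tau\tau}>0$, put $\mathcal G=\tau p_{\tau\tau}/(2\lambda)$. Lemma \ref{l:bv} gives, on each sector,
\[
\tilde d\tau=1_Z\frac{L}{m\mathcal G}\,d\theta,\qquad\tilde d\vec u=1_Z\frac{L\vec n}{\mathcal G}\,d\theta,\qquad\tilde dp=-1_Z\frac{\rho NL}{\mathcal G}\,d\theta,\qquad \tilde dS=0 .
\]
For a polytropic gas $\mathcal G=(\gamma+1)/2$, and $2|NL|\le|\vec u|^2$. This proves (c).
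\end{proof}

Three sectors do occur for polytropic gases with $\gamma$ near $1$ \cite{Rob}. Vacuum occurs as well. Let $\gamma\ge5/3$ and $\mu=\sqrt{(\gamma-1)/(\gamma+1)}$. Take the complete Prandtl--Meyer fan
\[
S=\text{const},\qquad L=-\cos\mu\theta,\qquad N=c=\mu\sin\mu\theta\qquad(0<\theta<\pi/\mu),
\]
with vacuum elsewhere. This is a flow, and it attains the Lipschitz constant for $\vec u$ in (c). Its density is a multiple of $(\sin\mu\theta)^{2/(\gamma-1)}$, which is not Lipschitz for $\gamma>3$. So the Lipschitz statement in (c) does not extend to $\rho$.

\section{Nonconvex isentropes and viscous shocks}

We return to an arbitrary equation of state satisfying \eqref{eos}. Let $V_-$ and $V_+$ have a common tangent parabola $Q$. Call the pair \emph{viscous} if $e(t,\Sigma(t))=Q(t)$ has a solution $\Sigma(t)$ for all $t$ between $\tau_-$ and $\tau_+$, and $\Sigma$ is nondecreasing as $t$ runs from $\tau_-$ to $\tau_+$. Since $T\Sigma'=Q'+p$, the monotonicity means that
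\begin{equation}\label{chord}
(\tau_+-\tau_-)\big(Q'(t)+p(t,\Sigma(t))\big)\ge0 .
\end{equation}
In a shock layer with viscosity and no heat conduction, $e=Q(\tau)$ and $\tau_x$ is a positive multiple of $Q'+p$ (see \cite{Gil}). So the condition holds whenever $V_-$ is joined to $V_+$ by such a layer, or by a succession of them.

Since one-sided limits are not known to exist, we impose the condition along sequences, as is done for the Lax condition in \cite{ER1}. A bounded flow \emph{has viscous shocks} if $G$ can be chosen so that the following holds. Whenever $\theta_n<\theta_n'$ converge to the same point of a sector, with $V(\theta_n)\to V_-$ and $V(\theta_n')\to V_+$, the pair $(V_-,V_+)$ is viscous.

The equation of state has \emph{finite type} if at each state $\partial_\tau^k\lambda\ne0$ for some $k\ge1$. Every analytic equation of state has finite type, because by \eqref{eos} no isentrope is straight throughout.

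\begin{theorem}\label{th:visc}
If the equation of state has finite type, then $\hat U$, $\vec u$ and $p$ are $SBV$ for every bounded flow with viscous shocks.
\end{theorem}
\begin{proof}
Fix a point $\theta_0$ of a sector. By Lemma \ref{l:finite} and compactness, $BV$ regularity follows once $\tau$ has finite variation on a one-sided neighborhood of $\theta_0$, for either side. On such a neighborhood $q$ is strictly monotone.

\emph{Step 1: the one-sided limit.} The entropy has a limit $S_0$. Suppose $\tau$ had two limit points $a<a'$. Then $((a,S_0),(a',S_0))$ would be viscous, so $\Sigma$ would be constant. The isentrope would be straight on $[a,a']$, which is excluded. Hence $V\to V_0=(\tau_0,S_0)$.

If $\lambda(V_0)\ne q(\theta_0)$, then $V\mapsto Q[V,q]$ is an immersion near $V_0$, uniformly for $q$ near $q(\theta_0)$. By Lemma \ref{l:const}, $V$ is constant on a one-sided neighborhood. So assume $\lambda(V_0)=q(\theta_0)$, and put
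\[
f(x,\sigma)=e(\tau_0+x,S_0+\sigma)-Q_{\theta_0}(\tau_0+x).
\]
Then $f_\sigma=T$, and $f(x,0)=\kappa x^{k+2}+\bO(|x|^{k+3})$ for some $k\ge1$ and $\kappa\ne0$.

\emph{Step 2: the scale.} Write $V(\theta)=V_0+(x,\sigma)$ and $D=|q(\theta)-q(\theta_0)|$. Let $\ell$ be the supremum of $|\tau-\tau_0|$ between $\theta_0$ (excluded) and $\theta$ (included). Tangency and \eqref{key} give $|f(x,\sigma)|\le2\ell^2D$ and $|f_x(x,\sigma)|\le2\ell D$. Hence
\[
|\sigma|\le C(\ell^2D+\ell^{k+2}),\qquad|x|^{k+1}\le C(\ell D+|\sigma|).
\]
Both $\ell$ and $D$ grow with the distance from $\theta_0$. Taking suprema gives $\ell^{k+1}\le C(\ell D+\ell^{k+2})$. Close to $\theta_0$, therefore,
\begin{equation}\label{scale}
|x|\le CD^{1/k},\qquad|\sigma|\le CD^{1+2/k}.
\end{equation}

\emph{Step 3: variation at one scale.} We claim that there are $\eta>0$ and $C$ such that, for small $r$, we have $\Var\tau\le Cr$ on every interval where $r^k\le D\le2r^k$ and $\osc q\le\eta r^k$.

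If not, there are such intervals $I_n$ with $r_n\to0$, $\eta_n\to0$ and $r_n^{-1}\Var_{I_n}\tau\to\infty$. With $r=r_n$, put
\begin{gather*}
X=x/r,\qquad s=\sigma/r^{k+2},\qquad f_n(X,s)=r^{-k-2}f(rX,r^{k+2}s),\\
\tilde Q_\theta(X)=r^{-k-2}(Q_\theta-Q_{\theta_0})(\tau_0+rX).
\end{gather*}
The values of $(X,s)$ on $I_n$ are uniformly bounded by \eqref{scale}. Also $f_n\to\kappa X^{k+2}+T(V_0)s$ in $C^\infty_{\rm loc}$. By \eqref{key}, along a subsequence $\tilde Q_\theta$ converges, uniformly for $\theta\in I_n$, to a single quadratic $\tilde Q$ with $1\le|\tilde Q''|\le2$.

By tangency, the values of $X$ on $I_n$ approach the zero set of the polynomial
\[
F(X)=\tilde Q'(X)-(k+2)\kappa X^{k+1}.
\]
At a multiple zero $z$ we have $(k+2)(k+1)\kappa z^k=\tilde Q''$, so $z\ne0$. Surround the real zeros by disjoint closed intervals. Take them so small that $F'\ne0$ on those around simple zeros, and $X\ne0$ on the others. For large $n$, all values of $X$ on $I_n$ lie in these intervals.

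Fix a point $\xi$ in each gap between them. Suppose $X$ passes from one side of $\xi$ to the other within $I_n$. Repeated bisection produces a viscous pair, at a point of $I_n$, that crosses $\xi$ in the same direction. At $t=\tau_0+r\xi$, the rescaled value $s$ of $\Sigma(t)$ solves $f_n(\xi,s)=\tilde Q_\theta(\xi)$. It is bounded, because $f_n$ increases in $s$ and converges. So the second factor in \eqref{chord}, divided by $r^{k+1}$, tends to $F(\xi)\ne0$.

For large $n$, then, $\xi$ can be passed in one direction only, and hence at most once. It follows that $I_n$ splits into at most $k+1$ intervals, on each of which $X$ stays in the interval around one zero.

Around a multiple zero, $\partial_X^3f_n\ne0$ for bounded $s$ and large $n$. That is, $p_{\tau\tau}\ne0$, and Lemma \ref{l:small} gives $\Var\tau\le Cr$.

Around a simple zero, consider the parabola tangent to $f_n(\cdot,s)$ at $X$ with second derivative $\tilde Q_\theta''$. Its linear and constant coefficients are functions of $(X,s)$. They converge in $C^1$ to $\tilde Q'(0)-F(X)$ and to $T(V_0)s$ plus a function of $X$, respectively. This limit map is bi-Lipschitz. So Lemma \ref{l:const} applies for large $n$, and $V$ is constant.

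Each passage between two of the pieces costs at most $Cr$. Thus $\Var_{I_n}\tau\le Cr_n$, a contradiction. The claim is proved.

Now take $r^k=2^{-j}$. The set where $r^k\le D\le2r^k$ is a union of $\lceil1/\eta\rceil$ intervals as in the claim, and $|x|\le Cr$ on it. Since $\sum_j2^{-j/k}<\infty$, the variation near $\theta_0$ is finite.

\emph{Step 4: no Cantor part.} By \eqref{sonic}, the singular part of $\tilde d\tau$ is concentrated on $Z_0=Z\cap\{p_{\tau\tau}=0\}$. Let $\theta_0\in Z_0$, and let $\theta\ne\theta_0$ be a nearby point of $Z$. Then $D=|\lambda(V)-\lambda(V_0)|\le C(|x|^k+|\sigma|)$. So $|x|^k\ge D/C$ by \eqref{scale}, and
\[
|p_{\tau\tau}(V)|\ge|x|^{k-1}/C-C|\sigma|>0 .
\]
Thus $Z_0$ is discrete and carries no diffuse measure. Lemma \ref{l:bv} finishes the proof.
\end{proof}

\begin{theorem}\label{th:flat}
There is a smooth equation of state satisfying \eqref{eos} that admits a bounded flow without stagnation, with viscous shocks, whose density is not $BV$.
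\end{theorem}
\begin{proof}
Let $\omega(x)=\operatorname{sgn}(x)\exp(-1/|x|)$. It is odd, and strictly convex on $[0,\frac12]$. Choose a smooth $p(\tau)$ with $p'<0$ that maps $\oi0\infty$ onto itself and is integrable at infinity. Arrange that $p=2-\tau+\omega(\tau-1)$ for $|\tau-1|\le x_0$, where $x_0\le\frac12$ is small. Let $e=\int_\tau^\infty p+\exp S$.

Given $x_n\in{]0,x_0]}$, the intermediate value theorem provides $x_{n+1}\in\oi0{x_n}$ with
\begin{equation}\label{tang}
\omega'(x_{n+1})(x_n+x_{n+1})=\omega(x_n)+\omega(x_{n+1}).
\end{equation}
The limit $x$ of this sequence solves $x\omega'(x)=\omega(x)$, so it is $0$.

Put $\tau_n=1+(-1)^nx_n$. By \eqref{tang}, the chord of $p$ from $\tau_n$ to $\tau_{n+1}$ is tangent to the graph at $\tau_{n+1}$. Hence $q_n=1-\omega'(x_{n+1})$ increases strictly to $1$. The graph is concave to the left of $1$ and convex to the right. So the chord lies above the graph for even $n$ and below it for odd $n$. Since $-Q'$ is the chord, this is \eqref{chord}.

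Set $S_0=0$, and let $\exp S_{n+1}-\exp S_n$ be the area between chord and graph. Then $\Hg(V_n,V_{n+1})=0$ and the pair is viscous. As $\omega'(x)=\omega(x)/x^2$ for $x>0$, \eqref{tang} gives
\[
3\le\frac{\omega(x_n)}{\omega(x_{n+1})}=\frac{x_n+x_{n+1}}{x_{n+1}^2}-1\le x_{n+1}^{-2}.
\]
The areas are at most $4x_n\omega(x_n)$, so they are summable by the first inequality. Thus $V_n$ is a chain converging to a state $A$ with $\tau_A=1$.

By the second inequality, $z_n=1/x_n$ satisfies $z_{n+1}-z_n\le2\ln z_{n+1}$. Hence $z_n\le z_0+2n\ln z_n$, which gives $z_n=\bO(n\ln n)$. Therefore $\sum x_n=\infty$, and the train has infinite variation on every interval $[q_n,1]$.

Finally, $\lambda$ decreases strictly on moving away from $\tau_A$ in either direction. So Lemma \ref{l:close} completes the train with a continuous fan. The only discontinuities of the resulting flow are the viscous jumps of the chain and their mirror images.
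\end{proof}

\end{document}
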